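\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\Omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vare}{\varepsilon}
\newcommand{\dimv}{\operatorname{\underline{dim}}}

\DeclareMathOperator{\m}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\id}{inj.dim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\topp}{top}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
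\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{$n$-cluster tilting modules in every global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We show that for all integers $1\leq n\leq d$ there is a representation-directed algebra of global dimension $d$ with an $n$-cluster tilting module. This completes a theorem of Vaso, which leaves out the case where $n$ is even, $d$ is odd and $d<2n$. For $n\geq 2$ our algebras $\La$ are special biserial with radical cube zero, and the $n$-cluster tilting module is $\La\oplus D(\La)$, the smallest one possible. We also prove that no Nakayama algebra, cyclic or acyclic, realizes a pair $(n,d)$ left out by Vaso's theorem. Hence that theorem describes exactly the pairs which occur for Nakayama algebras.
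\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\La$ be a finite-dimensional algebra and let $n$ be a positive integer. Iyama's higher Auslander--Reiten theory (\cite{IYA1}, \cite{IYA2}) takes place in an \emph{$n$-cluster tilting subcategory} of $\m\La$, a subcategory which equals both of its orthogonals with respect to $\Ext^1,\dots,\Ext^{n-1}$. An additive generator of such a subcategory is an \emph{$n$-cluster tilting module}. For $n\geq 2$ these modules are rare, and their existence constrains the global dimension $d$ of $\La$: unless $\La$ is semisimple, we must have $d\geq n$. It is natural to ask whether this is the only constraint.

Both ends of the range are well studied; see \cite{IO} and \cite{HI} for $d=n$, and \cite{EH} and \cite{DI} for selfinjective algebras, where $d=\infty$. The higher Nakayama algebras of \cite{JK} give examples in which $d$ is a multiple of $n$. The general question was taken up by Vaso in \cite{VAS2}, where an algebra of global dimension $d<\infty$ with an $n$-cluster tilting module is called \emph{$(n,d)$-representation-finite}. By gluing Nakayama algebras, Vaso proved that such an algebra exists if $d\geq n$ and
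\begin{equation}\tag{$\ast$}\label{eq:range}
\text{$n$ is odd,}\quad\text{or $d$ is even,}\quad\text{or $d\geq 2n$.}
\end{equation}
This is \cite[Theorem 4.14]{VAS2}.\footnote{The abstract and introduction of the arXiv version of \cite{VAS2} have ``$d$ odd'' in place of ``$d$ even''. Condition \eqref{eq:range} is the one in the theorem and its proof.} Outside this range, the pair $(2,3)$ is realized by an example in \cite{VAS1}, and the radical square zero algebras of \cite{VAS3} and \cite{VAS4} realize $(n,2n-1)$ for every $n\geq 2$. To the best of our knowledge, no example was known with $n$ even, $d$ odd and $n<d<2n-1$. The smallest such pair is $(4,5)$.

In this paper we answer the question completely (Theorem \ref{thrm:main}). For all $d\geq n\geq 1$ there is a connected representation-directed algebra which is $(n,d)$-representation-finite. For $n\geq 2$ a single construction covers all $d\geq n$, without any distinction of parity. It produces a special biserial algebra $\La$ with quadratic relations and radical cube zero for which $\La\oplus D(\La)$ is $n$-cluster tilting. Every $n$-cluster tilting subcategory contains the projective and the injective modules, so it cannot be smaller than this.

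We also explain why the missing pairs did not appear before. If $n$ is even and a Nakayama algebra has an $n$-cluster tilting module, we show that none of its indecomposable injective modules has odd projective dimension less than $2n$. Hence condition \eqref{eq:range} is necessary as well as sufficient for Nakayama algebras. Unlike the classification results in \cite{VAS1}, \cite{DI} and \cite{HKV}, this needs no further assumption on the relations or on the subcategory. Radical square zero algebras do not help either, since they never satisfy $n<d<2n-1$. In this range the Loewy length of our examples is therefore optimal.

Our algebras are assembled from pieces which we call \emph{strips}. The strip of length $m$ is a finite convex part of the repetitive category of an alternating quiver of type $A_{m+2}$; for odd $m$ it is a replicated algebra. Replicated algebras are a known source of examples with $d=n$, see \cite{CIM1}, \cite{CIM2} and \cite{XIN}, and we claim no novelty for that case. We attach paths with radical square zero to the sources and sinks of a strip. This is gluing at simple modules in the sense of \cite{VAS2}, and it is modelled on \cite[Propositions 4.9(a) and 4.11(a)]{VAS2}, where two such paths are attached to a Nakayama algebra of Loewy length three. The new point is to use a middle piece whose width grows with its length, and to attach a path at each of its many sources and sinks. For a strip of length $m$ and paths of length $k$ this gives $(n,d)=(m+k,m+2k)$, with no condition on the parity of $m$.

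There are four parts. The first recalls what we need from higher Auslander--Reiten theory and presents the example $(4,5)$. In the second we define the algebras and show that they are representation-directed. In the third we resolve their injective modules, which gives the cluster tilting property and the global dimension. The fourth contains the two obstructions and the main result. A short table of notation follows.

\section{Part I: Preliminaries}

\subsection{Conventions}\label{subsec:conventions}

We work over a field $K$, which is arbitrary unless we say otherwise. An algebra is a bound quiver algebra $\La=KQ/\cR$ with $Q$ finite and $\cR$ admissible. Modules are finite-dimensional right modules, viewed as representations of $Q$, and paths are composed from left to right. We write $S(x)$, $P(x)$ and $I(x)$ for the simple, the indecomposable projective and the indecomposable injective module at a vertex $x$. Thus $\Hom_\La(P(x),P(w))$ is spanned by the paths from $w$ to $x$. We write $D=\Hom_K(-,K)$, $\om$ for the syzygy and $\tau$ for the Auslander--Reiten translation, and we set $\tau_n=\tau\om^{n-1}$. Our reference for standard facts is \cite{ASS}.

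We call $\La$ \emph{representation-directed} if it is representation-finite and there is no cycle of nonzero nonisomorphisms between indecomposable modules. A module $M$ is \emph{$n$-cluster tilting} if $\cC=\add(M)$ satisfies
\begin{align*}
\cC&=\{X\in\m\La\mid \Ext^i_\La(\cC,X)=0\text{ for }0<i<n\}\\
&=\{X\in\m\La\mid \Ext^i_\La(X,\cC)=0\text{ for }0<i<n\}.
\end{align*}
In this case $\cC$ contains $\La$ and $D(\La)$. A nonzero module $X$ of finite projective dimension $e$ has $\Ext^e_\La(X,\La)\neq 0$. From this and its dual we get, for $X\in\cC$,
\begin{equation}\label{eq:pd}
\begin{aligned}
\pd(X)&\geq n &&\text{if $X$ is not projective,}\\
\id(X)&\geq n &&\text{if $X$ is not injective.}
\end{aligned}
\end{equation}
We also use that $\gldim(\La)=\pd(D(\La))$ whenever the global dimension is finite.

Let $\cX$ be the category of modules $X$ with $\Ext^i_\La(X,\La)=0$ for $0<i<n$, and let $\cY$ be the category of modules $Y$ with $\Ext^i_\La(D(\La),Y)=0$ for $0<i<n$. The following results are due to Iyama; see \cite[Theorems 1.4.1 and 1.5]{IYA1} for (a) and (b), and \cite[Theorem 2.8]{IYA2} for (c).

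\begin{theorem}\label{thrm:iyama}
Let $\La$ be an algebra and $n\geq 1$.
\begin{itemize}
\item[(a)] $\tau_n$ induces a bijection from the isomorphism classes of indecomposable nonprojective modules in $\cX$ to those of indecomposable noninjective modules in $\cY$.
\item[(b)] For $X\in\cX$, $Z\in\m\La$ and $0<i<n$ we have
\[\Ext^i_\La(X,Z)\cong D\Ext^{n-i}_\La(Z,\tau_nX).\]
\item[(c)] If $M$ is $n$-cluster tilting, then $\tau_n$ induces a bijection from the isomorphism classes of indecomposable nonprojective modules in $\add(M)$ to those of indecomposable noninjective modules in $\add(M)$.
\end{itemize}
\end{theorem}

\subsection{A criterion}

The next statement is a variant of Vaso's characterization \cite[Theorem 1]{VAS1}, adapted to the module $\La\oplus D(\La)$. We include the short proof.

\begin{proposition}\label{prop:criterion}
Let $\La$ be representation-directed. Assume that every indecomposable nonprojective injective module $I$ satisfies
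\begin{itemize}
\item[(1)] $\Ext^1_\La(\om^tI,\La)=0$ for $0\leq t\leq n-2$, and
\item[(2)] $\tau_nI$ is projective.
\end{itemize}
Then $\La\oplus D(\La)$ is an $n$-cluster tilting module.
\end{proposition}

\begin{proof}
Set $\cC=\add(\La\oplus D(\La))$. The two orthogonals of $\cC$ are $\cY$ and $\cX$, and by (1) they contain $\cC$. By (2) and Theorem \ref{thrm:iyama}(a), $\tau_n$ maps the indecomposable nonprojective injective modules injectively to the indecomposable noninjective projective modules. These two sets of isomorphism classes have the same size, so this map is a bijection. Theorem \ref{thrm:iyama}(b) now gives $\cX=\cY$.

It remains to show that every indecomposable $Z\in\cX$ lies in $\cC$. Write $Z'\prec Z$ if there is a nonempty path of nonzero nonisomorphisms between indecomposable modules from $Z'$ to $Z$. This is a strict partial order on a finite set, and we use induction along it. We may assume that $Z$ is not projective. Then $\tau_nZ$ is an indecomposable noninjective module in $\cY=\cX$. If $U$ is indecomposable and nonprojective, then $\tau U\prec U$ by the almost split sequence, and $U'\prec U$ for every indecomposable summand $U'$ of $\om U$ by the projective cover. Hence $\tau_nZ\prec Z$. By induction $\tau_nZ\in\cC$, so $\tau_nZ$ is projective. Therefore $\tau_nZ\cong\tau_nI$ for an indecomposable nonprojective injective module $I$, and $Z\cong I$ by Theorem \ref{thrm:iyama}(a).
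\end{proof}

\subsection{A motivating example}

We illustrate the construction with the smallest new pair.

\begin{example}\label{ex:45}
Let $\La$ be given by the quiver
\[\begin{tikzpicture}[xscale=1.5,yscale=0.65]
\foreach \a in {2,4} {
  \node (x\a) at (-1,\a) {$x_{\a}$};
  \foreach \t in {0,2} {\node (v\a\t) at (\t,\a) {${\a}_{\t}$};}
}
\foreach \a in {1,3,5} {
  \node (y\a) at (4,\a) {$y_{\a}$};
  \foreach \t in {1,3} {\node (v\a\t) at (\t,\a) {${\a}_{\t}$};}
}
\foreach \a/\b in {2/1,2/3,4/3,4/5} {
  \draw[->] (v\a0) -- (v\b1);
  \draw[->] (v\b1) -- (v\a2);
  \draw[->] (v\a2) -- (v\b3);
}
\foreach \a in {2,4} {\draw[->] (x\a) -- (v\a0);}
\foreach \a in {1,3,5} {\draw[->] (v\a3) -- (y\a);}
\end{tikzpicture}\]
with the following relations. The three squares commute, and every path of length two is zero unless it has the form $a_t\to b_{t+1}\to a_{t+2}$. There are five indecomposable nonprojective injective modules. Up to the reflection $a\mapsto 6-a$ they appear in the following table, where an indecomposable module is denoted by its composition factors.
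\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
I & \om I & \om^2I & \om^3I & \tau_4I\\ \hline
x_2 & 2_0 & 1_1\,2_2\,3_1 & 1_3\,2_2\,3_3\,4_2 & P(4_2)\\
1_1\,2_0 & 2_2\,3_1 & 3_3\,4_2 & 5_3 & P(y_5)\\
2_0\,3_1\,4_0 & 1_1\,2_2\,3_1\,4_2\,5_1 & 1_3\,2_2\,3_3\,4_2\,5_3 & 3_3 & P(y_3)
\end{array}\]
The resolution of $S(x_2)$ begins on a path and ends its fourth step in the middle piece. The other two resolutions begin in the middle piece and end on a path. In each case $\tau_4I$ is projective, and we will see that $\La\oplus D(\La)$ is $4$-cluster tilting. The first resolution continues with $\om^4S(x_2)\cong S(3_3)\oplus S(5_3)$ and $\om^5S(x_2)\cong P(y_3)\oplus P(y_5)$. It passes through paths at both ends, and this makes the global dimension equal to $5$.
\end{example}

\section{Part II: Chains of strips}

\subsection{The construction}

\begin{definition}\label{def:strip}
Let $m\geq 1$. The \emph{strip of length $m$} is the quiver with vertices
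\[(a,t),\qquad 1\leq a\leq m+2,\quad 0\leq t\leq m,\quad a\equiv t \pmod 2,\]
and with an arrow $(a,t)\to(b,t+1)$ whenever $|a-b|=1$. It carries the following relations: a path $(a,t)\to(b,t+1)\to(c,t+2)$ is zero if $a\neq c$, and any two paths from $(a,t)$ to $(a,t+2)$ are equal. We call $a$ the \emph{position} and $t$ the \emph{layer} of the vertex $(a,t)$.
\end{definition}

The sources of a strip form layer $0$ and its sinks form layer $m$. The strip of length $1$ is $(1,1)\leftarrow(2,0)\to(3,1)$; in particular it has a unique source.

\begin{definition}\label{def:chain}
Let $n\geq 2$, $1\leq j\leq n$ and $p\geq 0$, where $p=0$ if $j=n$. Take strips $\Sigma_0,\dots,\Sigma_p$ of lengths $m_0=j$ and $m_1=\dots=m_p=1$. For $0\leq s<p$ let $z_s$ be the sink of $\Sigma_s$ of smallest position. Form a quiver $Q$ by attaching the following paths, using new arrows and new intermediate and outer vertices:
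\begin{itemize}
\item[(i)] for each source $x$ of $\Sigma_0$, a path of length $n-j$ ending at $x$;
\item[(ii)] for $0\leq s<p$, a path of length $n-m_s-1$ from $z_s$ to the source of $\Sigma_{s+1}$;
\item[(iii)] for $0\leq s\leq p$ and each sink $z$ of $\Sigma_s$ not used in (ii), a path of length $n-m_s$ starting at $z$.
\end{itemize}
A path of length zero in (ii) identifies its two ends. We call the new arrows \emph{free}. Let $\cR$ be generated by the relations of the strips and by all paths of length two which do not lie in a single strip. We set $\La(n,j,p)=KQ/\cR$.
\end{definition}

The algebra of Example \ref{ex:45} is $\La(4,3,0)$. For the rest of Part II and in Part III we fix $\La=\La(n,j,p)$ and set
\[d=2n-j+p(n-1).\]
The quiver $Q$ is connected, and there is a function $\ell:Q_0\to\ZZ$, the \emph{level}, which vanishes on the sources of $Q$ and increases by one along every arrow. The sinks of $\Sigma_0$ have level $n$, and the paths of type (iii) attached to $\Sigma_s$ end at level $2n-j+s(n-1)$. Hence the largest level is $d$.

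We call a vertex a \emph{node} unless it lies in one of the layers $1,\dots,m-1$ of a strip of length $m$. Every path of length two whose middle vertex is a node is zero in $\La$.

\subsection{Projective and injective modules}

\begin{lemma}\label{lemma:projinj}
\begin{itemize}
\item[(a)] $\La$ is special biserial, has quadratic relations and satisfies $\rad^3\La=0$.
\item[(b)] In a strip of length $m$ we have $P(a,t)\cong I(a,t+2)$ for $0\leq t\leq m-2$.
\item[(c)] If $y\to y'$ is a free arrow, then $P(y)\cong I(y')$ and $\om S(y)\cong\tau S(y)\cong S(y')$.
\item[(d)] If $P(x)$ is not injective, then $x$ is a sink of $Q$ or lies in layer $m-1$ of a strip of length $m$. If $I(x)$ is not projective, then $x$ is a source of $Q$ or lies in layer $1$ of a strip.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At most two arrows start or end at any vertex, and each arrow has at most one nonzero continuation on either side. So $\La$ is special biserial, and the relations are quadratic by definition. A nonzero path of length three would lie in a strip and visit positions $a,b,a,b$. Since there are at least three positions, $a$ has a neighbour $b'\neq b$ or $b$ has a neighbour $a'\neq a$. The path then equals the one through $a,b',a,b$ or the one through $a,b,a',b$, and these are zero.

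(b) The module $P(a,t)$ has a basis consisting of the trivial path, the arrows starting at $(a,t)$ and one path to $(a,t+2)$. Each of these arrows extends to that path, so $\soc P(a,t)\cong S(a,t+2)$. Hence $P(a,t)$ embeds into $I(a,t+2)$, which has the same dimension.

(c) The arrow is the only one starting at $y$ and the only one ending at $y'$, and it has no nonzero continuation. So $P(y)\cong I(y')$ has length two and $\om S(y)\cong S(y')$. Moreover $\tau S(y)$ is the kernel of a nonzero map $I(y')\to I(y)$. This kernel is $S(y')$, since $S(y')$ is not a composition factor of $I(y)$.

(d) A vertex which is not a sink of $Q$ is the start of a free arrow or of an arrow in a strip. So the first claim follows from (b) and (c), and the second is dual.
\end{proof}

\begin{lemma}\label{lemma:node}
Let $z$ be a node which is not a sink of $Q$. If $X$ is a module with $\tau X\cong S(z)$, then $\Ext^1_\La(X,\La)=0$.
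\end{lemma}

\begin{proof}
Choose an arrow $z\to z'$. It is free or it ends in layer $1$ of a strip, so no nonzero path of length two ends at $z'$. Hence there is an epimorphism $I(z')\to S(z)$, and every map $\La\to S(z)$ factors through it. The Auslander--Reiten formula gives $\Ext^1_\La(X,\La)\cong D\overline{\Hom}_\La(\La,S(z))=0$.
\end{proof}

\subsection{Directedness}

\begin{proposition}\label{prop:directed}
$\La$ is representation-directed.
\end{proposition}

\begin{proof}
Let $Q^{l}$ be the full subquiver of $Q$ on the levels $l$ and $l+1$. Each of its components is a single vertex, a free arrow, or two consecutive layers of a strip. So each component is of Dynkin type $A$, and $KQ^l$ is representation-directed.

Let $M$ be an indecomposable $\La$-module. If a path of length two starting at $x$ acts nontrivially on $M$, then some map $P(x)\to M$ is nonzero on the simple socle of $P(x)$. Since $P(x)$ is injective, we get $M\cong P(x)$. Otherwise $\rad^2M=0$. Choose a complement $T_x$ of $(\rad M)_x$ in $M_x$ for every $x$. Then $M$ is the direct sum over all $l$ of the submodules
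\[\bigoplus_{\ell(x)=l}T_x\ \oplus\bigoplus_{\ell(y)=l+1}(\rad M)_y,\]
so $M$ is a representation of some $Q^l$. In particular $\La$ is representation-finite.

Let $\ell_-(M)$ and $\ell_+(M)$ be the least and the greatest level in the support of $M$. In all cases $\topp M$ is concentrated in level $\ell_-(M)$ and $\soc M$ in level $\ell_+(M)$. If $M\to N$ is a nonzero map between indecomposable modules, its image therefore has composition factors in levels $\ell_-(M)$ and $\ell_+(N)$. It follows that $\ell_-(N)\leq\ell_-(M)$ and $\ell_+(N)\leq\ell_+(M)$. So both numbers are constant along a cycle of nonzero nonisomorphisms. If they differ by at most one, the cycle lies in some $\m KQ^l$, which is impossible. Otherwise the cycle consists of modules $P(x)$ with all $x$ in the same level, and there are no nonzero nonisomorphisms between these.
\end{proof}

\section{Part III: Resolutions}

In the first two subsections we fix one of the strips of $\La$. We denote its length by $m$ and set
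\[r=m+2,\qquad a^*=r+1-a\quad\text{for }1\leq a\leq r.\]
All congruences are modulo $2$.

\subsection{Intervals and reflections}\label{subsec:intervals}

For $\vare\in\ZZ$ define $\sigma_\vare:\ZZ^r\to\ZZ^r$ by
\[(\sigma_\vare v)_b=\begin{cases} v_{b-1}+v_{b+1}-v_b &\text{if } b\equiv\vare,\\ v_b &\text{otherwise,}\end{cases}\]
where $v_0=v_{r+1}=0$. This is the product of the simple reflections of type $A_r$ at all $b\equiv\vare$. For $1\leq a\leq r$ and $0\leq u\leq r$ consider the interval
\[J(a,u)=\{b\in\ZZ\mid \max(a-u,\,u-a+1)\leq b\leq\min(a+u,\,2r+1-a-u)\}.\]
It is contained in $\{1,\dots,r\}$. Let $v(a,u)\in\ZZ^r$ be its characteristic vector.

\begin{lemma}\label{lemma:intervals}
\begin{itemize}
\item[(a)] $J(a,0)=\{a\}$ and $J(a,1)=\{a-1,a,a+1\}\cap\{1,\dots,r\}$.
\item[(b)] $J(a,u)=J(a^*,r-u)$.
\item[(c)] $J(a,u)$ has at least two elements if $0<u<r$.
\item[(d)] $\sigma_{a+u+1}\,v(a,u)=v(a,u+1)$ for $0\leq u<r$.
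\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow by substitution. For (c), the number of elements of $J(a,u)$ is $\min(2u+1,\,2a,\,2a^*,\,2(r-u)+1)$.

For (d), embed $\ZZ^r$ into the lattice with basis $e_0,\dots,e_r$ by sending the $b$-th unit vector to $e_{b-1}-e_b$. Then $v(a,u)=e_{i(u)}-e_{k(u)}$, where
\[i(u)=\max(a-u-1,\,u-a),\qquad k(u)=\min(a+u,\,2r+1-a-u).\]
Set $\vare=a+u+1$. The map $\sigma_\vare$ exchanges $e_{b-1}$ and $e_b$ for all $1\leq b\leq r$ with $b\equiv\vare$. So it lowers an index congruent to $\vare$ by one, unless that index is $0$. It raises any other index by one, unless that index is $r$. In the two exceptional cases the index is fixed.

If $u<a$, then $i(u)=a-u-1\equiv\vare$, and $i(u+1)=\max(i(u)-1,0)$. If $u\geq a$, then $i(u)=u-a\not\equiv\vare$, and $i(u+1)=i(u)+1$. If $a+u\leq r$, then $k(u)=a+u\not\equiv\vare$, and $k(u+1)=\min(k(u)+1,r)$. If $a+u>r$, then $k(u)=2r+1-a-u\equiv\vare$, and $k(u+1)=k(u)-1$. In each case this agrees with the action of $\sigma_\vare$.
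\end{proof}

\subsection{Syzygies in a strip}\label{subsec:syzygies}

For $0\leq t\leq m-1$ let $H_t$ be the path algebra of the full subquiver on layers $t$ and $t+1$. It is a factor algebra of $\La$. Its quiver is of type $A_r$ and has one vertex in each position, with sources in the positions $b\equiv t$ and sinks in the positions $b\equiv t+1$. We use the positions to view dimension vectors of $H_t$-modules as elements of $\ZZ^r$.

We need the following classical facts, see \cite{BGP} and \cite[Chapters IV and VII]{ASS}. The indecomposable $H_t$-modules are determined by their dimension vectors, which are the characteristic vectors of the nonempty intervals. Let $M$ be one of them.
\begin{itemize}
\item[(R1)] Assume that $M$ is not the simple module at a sink. For every sink $y$, replace $M_y$ by the kernel of the surjection $\bigoplus_{x\to y}M_x\to M_y$, equipped with the projections to the spaces $M_x$. The result is an indecomposable representation of the opposite quiver, with dimension vector $\sigma_{t+1}\dimv M$.
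\item[(R2)] $M$ is a nonprojective $H_t$-module if and only if $\sigma_{t+2}\sigma_{t+1}\dimv M$ has no negative entry. In this case this vector is $\dimv\tau_{H_t}M$.
\end{itemize}

\begin{lemma}\label{lemma:onestep}
Let $M$ be an indecomposable $H_t$-module which is not a simple module in layer $t+1$.
\begin{itemize}
\item[(a)] If $t\leq m-2$, then $\om_\La M$ is an indecomposable $H_{t+1}$-module with dimension vector $\sigma_{t+1}\dimv M$.
\item[(b)] If $t=m-1$ and $M$ is not projective over $H=H_{m-1}$, then $\tau_\La M\cong\tau_HM$ and $\om_\La M\cong\soc\tau_HM$.
\end{itemize}
\end{lemma}

\begin{proof}
The projective cover of $M$ over $\La$ is $P_0=\bigoplus_xM_x\otimes_KP(x)$, where $x$ runs through layer $t$.

(a) The kernel of $P_0\to M$ is supported in layers $t+1$ and $t+2$. At a vertex $y$ in layer $t+1$ it is the kernel of $\bigoplus_{x\to y}M_x\to M_y$, and at $(b,t+2)$ it is $M_{(b,t)}$. By the relations of the strip, an arrow $y\to(b,t+2)$ acts as the projection to $M_{(b,t)}$. So the claim is (R1).

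(b) Here $P_0$ is a projective $H$-module and $\om_\La M$ is semisimple, concentrated in layer $m$. Let $P_1\to P_0$ be a minimal projective presentation of $M$ over $\La$, so that $\topp P_1\cong\om_\La M$. For each vertex $w$, the space $(\tau_\La M)_w$ is dual to the cokernel of
\[\Hom_\La(P_0,P(w))\longrightarrow\Hom_\La(P_1,P(w)).\]
If $w$ is a vertex of $H$, these spaces and the action of the arrows of $H$ only involve paths in $H$. So on the vertices of $H$ we obtain $\tau_HM$. Suppose that $w$ is not a vertex of $H$ and that $\Hom_\La(P_1,P(w))\neq 0$. Then there is a nonzero path from $w$ to layer $m$, so $w$ lies in layer $m-2$ of the strip. Every map $P_1\to P(w)$ has image in $\soc P(w)$, and hence factors through $\om_\La M$. Since $P(w)$ is injective, the map factors through $P_0$, and the cokernel is zero. Thus $\tau_\La M\cong\tau_HM$. Finally, $\soc\tau_\La M\cong\topp P_1$ by minimality of the presentation.
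\end{proof}

\begin{proposition}\label{prop:strip}
Let $(a,\vare)$ be a vertex of the strip with $\vare\in\{0,1\}$. Set $X=S(a,0)$ if $\vare=0$ and $X=I(a,1)$ if $\vare=1$. Then
\[\tau\om^{m-1}X\cong\begin{cases}P(a^*,m-1)&\text{if }\vare=0,\\ S(a^*,m)&\text{if }\vare=1,\end{cases}\]
and $\om^mX$ is isomorphic to the socle of this module. Moreover,
\[\Ext^1_\La(\om^tX,\La)=0\quad\text{for }0\leq t\leq m-2.\]
\end{proposition}

\begin{proof}
We claim that for $0\leq t\leq m-1$ the module $\om^tX$ is the indecomposable $H_t$-module with dimension vector $v(a,\vare+t)$. For $t=0$ this is Lemma \ref{lemma:intervals}(a). By Lemma \ref{lemma:intervals}(c), the module with this dimension vector is simple only if $\vare=t=0$, and then it lies in layer $0$. So Lemma \ref{lemma:onestep} applies at every step. Since $a\equiv\vare$, we have $t+1\equiv a+(\vare+t)+1$, and the claim follows by induction from Lemma \ref{lemma:onestep}(a) and Lemma \ref{lemma:intervals}(d).

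As $\vare+m+1\leq r$, Lemma \ref{lemma:intervals}(d) and (b) give
\[\sigma_{m+1}\sigma_m\,v(a,\vare+m-1)=v(a,\vare+m+1)=v(a^*,1-\vare).\]
By (R2), the module $\om^{m-1}X$ is nonprojective over $H=H_{m-1}$, and $\tau_H\om^{m-1}X$ has dimension vector $v(a^*,1-\vare)$. Now $a^*\equiv m-1+\vare$. So $\tau_H\om^{m-1}X$ is $P(a^*,m-1)$ if $\vare=0$ and $S(a^*,m)$ if $\vare=1$. The first two assertions follow from Lemma \ref{lemma:onestep}(b).

Let $0\leq t\leq m-2$ and let $P(w)$ be noninjective. Since $\Ext^1_\La(\om^tX,P(w))$ is a quotient of $\Hom_\La(\om^{t+1}X,P(w))$, it suffices to show that the latter is zero. Suppose that it is not. The top of $\om^{t+1}X$ lies in layer $t+1$, and $1\leq t+1\leq m-1$. So there is a nonzero path, possibly trivial, from $w$ to this layer. Hence $w$ lies in the strip, in a layer at most $t+1$. By Lemma \ref{lemma:projinj}(d) this layer is $m-1=t+1$. Then $P(w)$ is a projective $H$-module, while $\om^{t+1}X$ is an indecomposable nonprojective $H$-module. As $H$ is hereditary, there is no nonzero map from $\om^{t+1}X$ to $P(w)$, a contradiction.
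\end{proof}

\subsection{The cluster tilting module and the global dimension}

\begin{theorem}\label{thrm:chain}
The algebra $\La=\La(n,j,p)$ has global dimension $d=2n-j+p(n-1)$, and $\La\oplus D(\La)$ is an $n$-cluster tilting module.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:directed} we may use Proposition \ref{prop:criterion}. Let $I$ be an indecomposable nonprojective injective module. By Lemma \ref{lemma:projinj}(d) there are two cases.

\emph{Case 1: $I=S(x)$ for a source $x$ of $Q$.} Let $x=x_0\to\dots\to x_{n-j}=(a,0)$ be the path of type (i) starting at $x$. By Lemma \ref{lemma:projinj}(c) we have $\om^tI\cong S(x_t)$ for $0\leq t\leq n-j$, and $\tau\om^tI\cong S(x_{t+1})$ for $0\leq t<n-j$. So Lemma \ref{lemma:node} gives condition (1) for $0\leq t<n-j$. Proposition \ref{prop:strip}, applied to $S(a,0)$, gives condition (1) for $n-j\leq t\leq n-2$. It also gives
\begin{equation}\label{eq:source}
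\tau_nI\cong P(a^*,j-1)\quad\text{and}\quad\om^nI\cong\soc P(a^*,j-1).
\end{equation}
In particular condition (2) holds.

\emph{Case 2: $I=I(a,1)$ in a strip $\Sigma_s$ of length $m$.} Proposition \ref{prop:strip} gives condition (1) for $0\leq t\leq m-2$. Let $(a^*,m)=y_0\to\dots\to y_q$ be the path attached to the sink $(a^*,m)$ of $\Sigma_s$. By Proposition \ref{prop:strip} and Lemma \ref{lemma:projinj}(c),
\[\om^{m+i}I\cong\tau\om^{m+i-1}I\cong S(y_i)\quad\text{for }0\leq i\leq q.\]
If the path is of type (iii), then $q=n-m$. The nodes $y_0,\dots,y_{q-1}$ are not sinks of $Q$, so Lemma \ref{lemma:node} gives condition (1) for $m-1\leq t\leq n-2$. Moreover $\tau_nI\cong S(y_q)$ is projective, since $y_q$ is a sink of $Q$.

If the path is of type (ii), then $q=n-m-1$. None of the nodes $y_0,\dots,y_q$ is a sink of $Q$, so again condition (1) holds for $m-1\leq t\leq n-2$. Now $\om^{n-1}I\cong S(y_q)$, where $y_q$ is the source of the strip $\Sigma_{s+1}$ of length $1$. Proposition \ref{prop:strip} for that strip shows that $\tau_nI\cong P(y_q)$.

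Hence $\La\oplus D(\La)$ is $n$-cluster tilting.

If a module is supported in levels at least $l$, then its syzygy is supported in levels at least $l+1$. All levels lie between $0$ and $d$, so $\gldim(\La)\leq d$. For the reverse inequality, let $z$ be a sink of $\Sigma_0$, with $z=z_0$ if $p>0$. Choose an arrow $(b,j-1)\to z$. Then $a=b^*$ is even, so $(a,0)$ is a source of $\Sigma_0$. Let $x$ be the start of the path of type (i) ending at $(a,0)$. By \eqref{eq:source}, $S(z)$ is a direct summand of $\om^nS(x)$. If $y$ can be reached from $z$ by a path in $Q$, then no nonzero path of length two starts at $y$, because $\Sigma_1,\dots,\Sigma_p$ have length $1$. Hence $\om S(y)\cong\bigoplus_{y\to y'}S(y')$ for all such $y$. There is a path of length $d-n$ in $Q$ starting at $z$, so $\om^{d-n}S(z)\neq 0$. It follows that $\om^dS(x)\neq 0$, and so $\gldim(\La)=d$.
\end{proof}

\section{Part IV: \texorpdfstring{$(n,d)$}{(n,d)}-representation-finite algebras}

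Before stating the main result we show that the new pairs cannot be realized by Nakayama algebras or by radical square zero algebras.

\subsection{The case of Nakayama algebras}\label{subsec:nakayama}

Let $\La$ be a \emph{Nakayama algebra}, that is, let its quiver be $1\to2\to\dots\to N$, possibly with one more arrow $N\to 1$. We read the vertices modulo $N$. Following Gustafson \cite{GUS}, we encode $\La$ by the function $f:\ZZ\to\ZZ$ given by
\[f(a)=a+\dim_KP(a).\]
It is nondecreasing and satisfies $f(a+N)=f(a)+N$. For $a<b\leq f(a)$ let $[a,b)$ be the quotient of $P(a)$ of length $b-a$, and set $[a,a)=0$. By \cite[Chapter V]{ASS}, every indecomposable module is of the form $[a,b)$, and the pair $(a,b)$ is unique up to adding a multiple of $(N,N)$. The module $[a,b)$ is projective if and only if $b=f(a)$, and it is injective if and only if $f(a-1)<b$. If it is not projective, then
\[\om[a,b)\cong[b,f(a))\quad\text{and}\quad\tau[a,b)\cong[a+1,b+1).\]
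Furthermore,
\begin{equation}\label{eq:ext}
a<a'\leq b<b'\leq f(a)\quad\Longrightarrow\quad\Ext^1_\La([a,b),[a',b'))\neq 0.
\end{equation}
Indeed, the exact sequence $0\to[a',b')\to[a,b')\oplus[a',b)\to[a,b)\to0$ does not split, because $[a,b')$ is longer than both end terms.

Whenever we write $Y=[y_0,y_1)$, we define $y_{i+2}=f(y_i)$ for $i\geq 0$. Then $\pd(Y)$ is the least $i$ with $y_{i+1}=y_{i+2}$, or infinite if there is none, and $\om^iY\cong[y_i,y_{i+1})$ for $i\leq\pd(Y)$. We call an integer $c$ \emph{critical} if $f(c)=f(c+1)$. Since $f$ is nondecreasing, it is injective on the set of noncritical integers.

\begin{lemma}\label{lemma:critical}
Let $M$ be an $n$-cluster tilting $\La$-module and let $Y=[y_0,y_1)\in\add(M)$ be nonprojective. Then none of $y_0,\dots,y_{n-2}$ is critical.
\end{lemma}

\begin{proof}
Let $0\leq i\leq n-2$. By \eqref{eq:pd} we have $y_i<y_{i+1}<f(y_i)$. If $y_i$ is critical, then $P=[y_i+1,f(y_i))$ is projective, and \eqref{eq:ext} gives
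\[\Ext^{i+1}_\La(Y,P)\cong\Ext^1_\La([y_i,y_{i+1}),P)\neq0.\]
This is impossible, since $Y$ and $P$ lie in $\add(M)$.
\end{proof}

\begin{theorem}\label{thrm:parity}
Let $n$ be even and let $\La$ be a Nakayama algebra with an $n$-cluster tilting module. If an indecomposable injective $\La$-module has odd projective dimension $e$, then $e>2n$.
\end{theorem}

\begin{proof}
Let $M$ be an $n$-cluster tilting module, and suppose that $X=[x_0,x_1)$ is injective of odd projective dimension $e<2n$. We will find a module $W\in\add(M)$ and an injective module $I$ with $\Ext^i_\La(I,W)\neq0$ for some $0<i<n$, which is a contradiction.

We have $x_{e-1}<x_e$ and $f(x_{e-1})=f(x_e)$, so $x_{e-1}$ is critical. Let $q\geq0$ be minimal such that $c=x_{2q}$ is critical. Then $2q\leq e-1\leq 2n-2$, and $2q\geq n$ by Lemma \ref{lemma:critical}. Set $h=q-n/2$, so that
\[0\leq 2h\leq n-2.\]
The module $P(c+1)\cong[c+1,f(c))\cong\rad P(c)$ is projective and not injective. By Theorem \ref{thrm:iyama}(c) there is a nonprojective module $W=[w_0,w_1)\in\add(M)$ with $\tau_nW\cong P(c+1)$. Since $\tau_nW\cong[w_{n-1}+1,w_n+1)$, we may add a multiple of $N$ to all $w_i$ and assume that $w_{n-1}=x_{2q}$.

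The integers $w_1,w_3,\dots,w_{n-3}$ are noncritical by Lemma \ref{lemma:critical}, and the integers $x_{2h+2},x_{2h+4},\dots,x_{2q-2}$ are noncritical by the choice of $q$. Cancelling $f$ a total of $n/2-1$ times from the equality $w_{n-1}=x_{2q}$, we obtain $w_1=x_{2h+2}$. As $W$ is not projective, we have $f(w_0)>w_1=f(x_{2h})$. Therefore
\begin{equation}\label{eq:W}
x_{2h}<w_0\leq x_{2h+2}-1<w_1=f(x_{2h}).
\end{equation}

For $0\leq i\leq h$ set $Y_i=[x_{2i},x_{2i+2}-1)$. Since $e\geq n$, we have $x_{2i}<x_{2i+1}<x_{2i+2}$, so $Y_i$ is nonzero and nonprojective. By \eqref{eq:ext} and \eqref{eq:W} we have $\Ext^1_\La(Y_h,W)\neq0$.

We claim that for $0\leq i\leq h$ there are an indecomposable injective module $I$ and an integer $0\leq s\leq i$ with $Y_i\cong\om^{2s}I$. The module $Y_0$ is injective, because $f(x_0-1)<x_1\leq x_2-1$. Let $i\geq1$, and assume that $Y_{i-1}\cong\om^{2s}I$ with $s\leq i-1$. If $Y_i$ is injective there is nothing to prove, so assume that
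\[f(x_{2i}-1)\geq x_{2i+2}-1.\]
The module $I$ is not projective, so $\pd(I)\geq n>2s+2$ by \eqref{eq:pd}. Hence
\[\om^{2s+2}I\cong\om[x_{2i}-1,x_{2i})\cong[x_{2i},f(x_{2i}-1))\]
is not projective, which means that $f(x_{2i}-1)<x_{2i+2}$. Thus $f(x_{2i}-1)=x_{2i+2}-1$ and $Y_i\cong\om^{2s+2}I$. This proves the claim.

For $i=h$ we obtain $\Ext^{2s+1}_\La(I,W)\cong\Ext^1_\La(Y_h,W)\neq0$ with $2s+1\leq 2h+1\leq n-1$, as desired.
\end{proof}

\begin{corollary}\label{cor:nakayama}
If $n$ is even, $d$ is odd and $d<2n$, then no Nakayama algebra is $(n,d)$-representation-finite.
\end{corollary}

\begin{proof}
An algebra of global dimension $d<\infty$ has an indecomposable injective module of projective dimension $d$. Now apply Theorem \ref{thrm:parity}.
\end{proof}

\subsection{The case of radical square zero algebras}

The next statement can also be read off from the classification in \cite{VAS4}. We give a direct argument, whose first step is as in that paper.

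\begin{proposition}\label{prop:radsquare}
If $n<d<2n-1$, then no $(n,d)$-representation-finite algebra has radical square zero.
\end{proposition}

\begin{proof}
Suppose that $\La=KQ/\cR$ is such an algebra, with $n$-cluster tilting module $M$. We may assume that $Q$ is connected. Since $\rad^2\La=0$, the projective dimension of $S(x)$ is the greatest length of a path in $Q$ starting at $x$, and its injective dimension is the greatest length of a path ending at $x$. So $Q$ is acyclic and its longest paths have length $d$.

Assume that $k\geq2$ arrows $u_1\to v,\dots,u_k\to v$ are all the arrows ending at a vertex $v$. Let $\delta_i$ be the number of arrows starting at $u_i$. Then $I(v)$ is not projective, and $\om I(v)$ is semisimple of length $\delta_1+\dots+\delta_k-1$. For $n\geq2$, the syzygy of an indecomposable nonprojective module in $\add(M)$ is indecomposable \cite[Corollary 3.3]{VAS1}. Hence $k=2$, $\delta_1=\delta_2=1$ and $\om I(v)\cong S(v)$. Moreover $P(u_1)$ is a proper submodule of $I(v)$ with quotient $S(u_2)$. By \eqref{eq:pd} we get $\pd(S(v))\geq n-1$ and $\id(S(u_2))\geq n-1$. So there is a path of length $2n-1$ through the arrow $u_2\to v$, a contradiction.

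Dually, at most one arrow starts at each vertex. So $Q$ is $0\to1\to\dots\to d$. Then $S(n)\cong\tau_nS(0)$ lies in $\add(M)$ and has projective dimension $d-n$. Since $0<d-n<n$, this contradicts \eqref{eq:pd}.
\end{proof}

\subsection{Main result}

We can now collect our results.

\begin{theorem}\label{thrm:main}
Let $n$ and $d$ be positive integers.
\begin{itemize}
\item[(a)] An $(n,d)$-representation-finite algebra exists if and only if $d\geq n$. It can then be chosen connected and representation-directed.
\item[(b)] If $d\geq n\geq2$, there is a connected representation-directed algebra $\La$ of global dimension $d$ such that $\La\oplus D(\La)$ is an $n$-cluster tilting module. It can be chosen special biserial, with quadratic relations and $\rad^3\La=0$. If $n<d<2n-1$, it cannot be chosen with $\rad^2\La=0$.
\item[(c)] Assume that $K$ is algebraically closed and that $d\geq n$. An $(n,d)$-representation-finite Nakayama algebra exists if and only if $n$ is odd, or $d$ is even, or $d\geq2n$.
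\end{itemize}
\end{theorem}

\begin{proof}
(b) If $d=n$, set $j=n$ and $p=0$. If $d>n$, write $d-n=k+p(n-1)$ with $1\leq k\leq n-1$ and $p\geq0$, and set $j=n-k$. In both cases $d=2n-j+p(n-1)$. The algebra $\La(n,j,p)$ has the required properties by Lemma \ref{lemma:projinj}(a), Proposition \ref{prop:directed} and Theorem \ref{thrm:chain}. The last assertion is Proposition \ref{prop:radsquare}.

(a) If $\La$ is $(n,d)$-representation-finite, then $d=\pd(D(\La))\geq n$ by \eqref{eq:pd}. Conversely, let $d\geq n$. For $n\geq2$ we use (b). For $n=1$ we take the radical square zero algebra with quiver $0\to1\to\dots\to d$. It is representation-directed of global dimension $d$, and any additive generator of its module category is $1$-cluster tilting.

(c) The condition is necessary by Corollary \ref{cor:nakayama}. Its sufficiency is Vaso's theorem \cite[Theorem 4.14]{VAS2}. The algebras constructed there are the acyclic Nakayama algebras of \cite[Example 4.7, Propositions 4.9 and 4.11]{VAS2} and their gluings at simple modules with acyclic radical square zero Nakayama algebras, and such gluings are again Nakayama algebras.
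\end{proof}

\begin{remark}
The assumption $n\geq2$ in (b) is needed. If $\La\oplus D(\La)$ is $1$-cluster tilting, then every indecomposable module is projective or injective. So submodules of projective modules are projective, and $\gldim(\La)\leq1$.
\end{remark}

For $j\geq2$ the algebra $\La(n,j,p)$ has commutativity relations, whereas the algebras excluded in Corollary \ref{cor:nakayama} and Proposition \ref{prop:radsquare} are monomial. We do not know whether such relations can be avoided.

\begin{question}
Let $n$ be even and let $d$ be odd with $n<d<2n-1$. Is there a monomial $(n,d)$-representation-finite algebra?
\end{question}

\section{Summary of notation}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|p{6.6cm}|l|}
\hline
Symbol & Description & Reference\\ \hline\hline
$\cX$, $\cY$ & Orthogonals of $\La$ and of $D(\La)$ in degrees $1,\dots,n-1$. & Section \ref{subsec:conventions}\\ \hline
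$(a,t)$ & The vertex of a strip in position $a$ and layer $t$. & Definition \ref{def:strip}\\ \hline
$\La(n,j,p)$ & The chain of strips $\Sigma_0,\dots,\Sigma_p$ with its attached paths. & Definition \ref{def:chain}\\ \hline
$a^*$ & The position $m+3-a$ in a strip of length $m$. & Part III\\ \hline
$\sigma_\vare$ & The product of the reflections at the positions congruent to $\vare$. & Section \ref{subsec:intervals}\\ \hline
$J(a,u)$, $v(a,u)$ & An interval of positions and its characteristic vector. & Section \ref{subsec:intervals}\\ \hline
$H_t$ & The path algebra of layers $t$ and $t+1$. & Section \ref{subsec:syzygies}\\ \hline
$f$, $[a,b)$ & The function and the indecomposable modules of a Nakayama algebra. & Section \ref{subsec:nakayama}\\ \hline
\end{tabular}
\end{center}

\end{document}
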